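\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Con}[Thm]{Condition}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient conditions for the rate of convergence in the law of large numbers for supercritical general multi-type branching processes}
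\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize polynomial rates of convergence in Nerman's law of large numbers for general branching processes with finitely many types. In the spread-out case the criterion consists of two explicit tail conditions, one on the reproduction and one on the characteristic, which may depend on the whole progeny. It contains the theorem of Iksanov and Meiners and dispenses with their moment assumption on the process itself. Without the spread-out assumption, the reproduction condition has to be supplemented by the corresponding rate for the mean, and the two together are again necessary and sufficient. We also obtain the rate in $\mathcal L^1$ and almost surely, and we identify the leading term of the error.

\smallskip\noindent
\emph{Keywords:} general multi-type branching process $\cdot$ Markov renewal theory $\cdot$ rate of convergence

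\noindent
2020 Mathematics Subject Classification: Primary: 60J80. Secondary: 60F15, 60K15.
\end{abstract}

\section{Introduction}

This paper is about the error in the law of large numbers for a supercritical general (Crump--Mode--Jagers) branching process with finitely many types. We determine when the error is $o(t^{-\delta})$ in probability, in mean and almost surely, and we compute its leading term, which is a deterministic multiple of the martingale limit.

\subsection{Model description}

Potential individuals are finite words $x$ over $\N$. The length $|x|$ is the generation of $x$, and the empty word $\varnothing$ is the ancestor. The words carry i.i.d.\ lives $\omega_x$. A life specifies, for each $j\in\{1,\ldots,p\}$, a point process on $\{1,\ldots,p\}\times[0,\infty)$, possibly with infinitely many points. If $x$ is born at time $S(x)$ and has type $\tau(x)=j$, then the points of its $j$th process give the types of its children $x1,x2,\ldots$ and its ages at their births. Under $\Prob^i$, the ancestor has type $i$ and $S(\varnothing)=0$. Sums over $x$ extend over the individuals that are ever born.

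If $\Psi$ is a function of $(\tau(\varnothing),(\omega_y)_y)$, then $[\Psi]_x$ is the same function of $(\tau(x),(\omega_{xy})_y)$. Let $\F_n$ be generated by $\tau(\varnothing)$ and the $\omega_x$ with $|x|<n$. Given $\F_n$, the subtrees rooted at the individuals $x$ of generation $n$ are independent, with laws $\Prob^{\tau(x)}$.

A \emph{characteristic} is a product-measurable process $\phi=(\phi(t))_{t\in\R}$ with values in $[0,\infty)$ that vanishes for $t<0$. It may depend on the entire tree. The process counted with $\phi$ is
\[
\Z^\phi(t):=\sum_x[\phi]_x(t-S(x)).
\]

\section{Main results}

Nerman \cite{N79,N81} proved that $e^{-\alpha t}\Z^\phi(t)$ converges, where $\alpha$ is the Malthusian parameter; see \cite{J89} for abstract type spaces. The closest predecessor of our work is the theorem of Iksanov and Meiners \cite[Theorem 2.14]{IM}. It gives sufficient conditions for the rate $o(t^{-\delta})$ in probability and is recalled in Remark \ref{Rem:IM}.

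Criteria for polynomial rates are known for martingales. They are due to Asmussen \cite{A76} for the Galton--Watson process and to Iksanov and Meiners \cite[Proposition 4.3]{IM} for Nerman's martingale; see \cite{LRS} for superprocesses. Under stronger moment assumptions the error is exponentially small. This regime is treated in \cite{XLL} for the multi-type Galton--Watson martingale, and in the central limit theorems \cite{Ja18,IKM,KKM}, which require second moments. Those results do not cover the logarithmic moments and heavy-tailed ages considered here.

\subsection{Preliminaries and assumptions}

Let $\mu_{ij}$ be the intensity measure of the ages at which an individual of type $i$ bears children of type $j$, and let $\mathbf M(\theta)$ be the matrix with entries $\int e^{-\theta t}\mu_{ij}(\dd t)$. The following standing assumptions are those of \cite{IM}.
\begin{itemize}
\item[(A1)] There are no $h>0$ and $h_1,\ldots,h_p$ such that every $\mu_{ij}$ is concentrated on $h_j-h_i+h\mathbb Z$. Some power of $\mathbf M(0)$ has only positive entries.
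\item[(A2)] $\mathbf M(0)$ has an infinite entry, or its Perron--Frobenius eigenvalue exceeds $1$.
\item[(A3)] For some $\alpha>0$, the matrix $\mathbf M(\alpha)$ is finite with Perron--Frobenius eigenvalue $1$.
\item[(A4)] $0<\int te^{-\alpha t}\mu_{ij}(\dd t)<\infty$ for all $i,j$.
\end{itemize}
Let $(\mathsf u_j)$ and $(v_j)$ be positive left and right eigenvectors of $\mathbf M(\alpha)$, scaled so that the numbers $\pi_j:=\mathsf u_jv_j$ sum to $1$. Put
\[
w(x):=e^{-\alpha S(x)}\frac{v_{\tau(x)}}{v_{\tau(\varnothing)}},\qquad W_n:=\sum_{|x|=n}w(x),\qquad W:=\lim_{n\to\infty}W_n .
\]
We also assume throughout that
\begin{itemize}
\item[(A5)] $\E^j[W_1\log^+W_1]<\infty$ for all $j$.
\end{itemize}
This is the condition for the martingale limit $W$ to be nondegenerate. Under it, $\E^j[W]=1$; see \cite{KS} and \cite[Proposition 4.1]{IM}.

Let $\Q^j$ be the law of a triple $(M,X,L)$ defined by
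\[
\Q^j[f(M,X,L)]:=\E^j\Big[\sum_{|x|=1}w(x)\,f\big(\tau(x),S(x),\alpha^{-1}\log^+W_1\big)\Big],
\]
and let $\Q:=\sum_j\pi_j\Q^j$ and $\beta:=\Q[X]$. We normalize the characteristic and the process by
\[
\psi(u):=\frac{e^{-\alpha u}\phi(u)}{v_{\tau(\varnothing)}},\qquad
Y(t):=\frac{e^{-\alpha t}\Z^\phi(t)}{v_{\tau(\varnothing)}}=\sum_xw(x)[\psi]_x(t-S(x)).
\]
With
\[
g_j(u):=\E^j[\psi(u)],\qquad c:=\frac1\beta\sum_j\pi_j\int_0^\infty g_j(u)\,\dd u,
\]
Nerman's theorem reads $Y(t)\to cW$.

The error will be described by two decreasing functions (monotonicity is always meant in the weak sense). With $\Theta(u):=u+\alpha^{-1}\log^+\psi(u)$, they are
\begin{equation}\label{eq:rho ell}
\rho(t):=\Q[(X+L-t)^+],\qquad
\ell(t):=\sum_j\pi_j\int_0^\infty\E^j[\psi(u);\,\Theta(u)>t]\,\dd u .
\end{equation}
We split $\rho=\kappa+\lambda$, where
\[
\kappa(t):=\Q[(X-t)^+],\qquad\lambda(t):=\Q[(L-(t-X)^+)^+].
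\]
By (A4) and (A5), $\rho$ is finite and tends to $0$.

A \emph{rate} is a decreasing function $r:[0,\infty)\to(0,\infty)$ with $r(t)\to0$ and $\sup_tr(t)/r(2t)<\infty$. In all statements $r$ is a rate. The main example is $r(t)=(1+t)^{-\delta}$ with $\delta>0$. For this rate, $\rho=o(r)$ is equivalent to $\Q(X+L>t)=o(t^{-1-\delta})$, that is, to
\begin{equation}\label{eq:explicit}
\E^j[W_1;\,\log W_1>t]+\int_{(t,\infty)}e^{-\alpha u}\mu_{jk}(\dd u)=o(t^{-1-\delta})\qquad\text{for all }j,k.
\end{equation}

\subsection{Convergence in probability and $\mathcal L^1$}

\begin{Con}\label{Con:spread}
Some convolution $\mu_{i_0i_1}*\cdots*\mu_{i_{n-1}i_n}$ has a nontrivial absolutely continuous component.
\end{Con}

\begin{Con}\label{Con:g}
Each $g_j$ is bounded and Lebesgue integrable, and $g_j(t)=o(r(t))$.
\end{Con}

\begin{Thm}\label{Thm:main}
Assume Conditions \ref{Con:spread} and \ref{Con:g}, fix $i$, and consider the statements
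\begin{itemize}
\item[(a)] $(Y(t)-cW)/r(t)\to0$ in $\Prob^i$-probability;
\item[(b)] $\rho(t)=o(r(t))$;
\item[(c)] $\ell(t)=o(r(t))$.
\end{itemize}
If (b) and (c) hold, then $\E^i|Y(t)-cW|=o(r(t))$. If $c>0$, then any two of (a), (b), (c) imply the third.
\end{Thm}

\begin{Rem}\label{Rem:IM}
Theorem 2.14 in \cite{IM} asserts (a) for $r(t)=(1+t)^{-\delta}$. Besides Conditions \ref{Con:spread} and \ref{Con:g}, it assumes that $\Q[(X+L)^{1+\delta}]<\infty$, that $\int_t^\infty g_j=o(t^{-\delta})$, and that
\begin{equation}\label{eq:IM}
\sup_{t\ge0}\E^j\big[h(e^{-\alpha t}\Z^\phi(t))\big]<\infty\quad\text{for all $j$ and a suitable $h$ with }y(\log y)^{2\delta}=o(h(y)).
\end{equation}
These assumptions imply (b) and (c), as we check in Section \ref{subsec:proof main}. Hence Theorem \ref{Thm:main} contains that result.

Assumption \eqref{eq:IM} concerns the process rather than the data of the model, and it is far from necessary. If $p=1$ and $c>0$, then by Fatou's lemma and \cite[Theorem 1.4]{AI} it forces $\E[W_1(\log^+W_1)^{1+2\delta}]<\infty$. By contrast, the first term in \eqref{eq:explicit} requires less than $\E[W_1(\log^+W_1)^{1+\delta}]<\infty$.
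\end{Rem}

Theorem \ref{Thm:main} rests on the following expansion.

\begin{Thm}\label{Thm:expansion}
Assume Conditions \ref{Con:spread} and \ref{Con:g} and $\rho+\ell=O(r)$. Let $t\to\infty$ along a sequence on which $\ell(t-t^{3/4})-\ell(t)=o(r(t))$. Then, for each $i$,
\[
\frac1{r(t)}\Big(Y(t)-cW-\frac{c\rho(t)-\ell(t)}\beta\,W\Big)\to0\quad\text{in }\Prob^i\text{-probability}.
\]
In particular, if $r(t)=(1+t)^{-\delta}$, $t^\delta\rho(t)\to\rho_0$ and $t^\delta\ell(t)\to\ell_0$, then $t^\delta(Y(t)-cW)\to(c\rho_0-\ell_0)W/\beta$ in probability.
\end{Thm}

The two contributions have opposite signs and can cancel, so (a) alone implies neither (b) nor (c). Indeed, let $X$ be bounded and $\psi(u)=\sum_{|x|=1,\,S(x)>u}w(x)[W]_x$ for $u\ge0$. Then Condition \ref{Con:g} holds and $Y(t)=cW$ a.s.\ for every $t\ge0$, however slowly $\rho$ decays.

We now drop Condition \ref{Con:spread}. As usual in renewal theory, Lebesgue integrals must then be replaced by upper Riemann sums.

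\begin{Con}\label{Con:dRi}
Each $g_j$ is directly Riemann integrable, and
\[
\ell^*(t):=\sum_j\sum_{n\ge0}\ \sup_{n\le u<n+1}\E^j[\psi(u);\,\Theta(u)>t]=o(r(t)).
\]
\end{Con}

\begin{Thm}\label{Thm:general}
Assume Condition \ref{Con:dRi} and $c>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $(Y(t)-cW)/r(t)\to0$ in $\Prob^i$-probability for all $i$.
\item[(ii)] $\E^i|Y(t)-cW|=o(r(t))$ for all $i$.
\item[(iii)] $\rho(t)=o(r(t))$, and $\E^i[Y(t)]-c=o(r(t))$ for all $i$.
\end{itemize}
\end{Thm}

The second part of (iii) is a statement about a deterministic renewal equation. It is not automatic; see Example \ref{Exa:BH}.

\subsection{Almost sure convergence}

For $q\ge1$ and a function $\chi$ on an interval $I$, let $\|\chi\|_I$ be the supremum of $(\sum_k|\chi(t_k)-\chi(t_{k-1})|^q)^{1/q}$ over finite increasing sequences in $I$. For $q=1$ this is the total variation.

\begin{Con}\label{Con:as}
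The paths of $\psi$ are c\`adl\`ag, and $\E^j\|\psi\|_\R<\infty$ for some $q\ge1$ and all $j$. Further, there are a decreasing integrable function $\zeta:[0,\infty)\to(0,\infty)$ and a random variable $\Psi$, integrable under every $\Prob^j$, such that
\[
\psi(u)\le\Psi\,\zeta(u)\,r(\Theta(u))\qquad\text{for all }u\ge0.
\]
\end{Con}

The second part is Nerman's envelope condition \cite[Condition 5.2]{N81}, imposed on $\psi/r(\Theta)$. Condition \ref{Con:as} holds, for every rate, when $\Z^\phi$ counts the individuals born, alive, or alive and younger than a given age.

\begin{Thm}\label{Thm:as}
Let $r(t)=O(t^{-\eps})$ for some $\eps>0$. Assume Condition \ref{Con:as}, $\rho=O(r)$, and
\begin{equation}\label{eq:mean}
\E^j[Y(t)]-c=\frac c\beta\,\kappa(t)+o(r(t))\qquad\text{for all }j.
\end{equation}
Then, for each $i$,
\[
Y(t)-cW=\frac c\beta\,\rho(t)\,W+o(r(t))\qquad\Prob^i\text{-a.s.\ as }t\to\infty.
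\]
Under Condition \ref{Con:spread}, relation \eqref{eq:mean} follows from the other assumptions.
\end{Thm}

\begin{Cor}\label{Cor:as}
Let $r(t)=(1+t)^{-\delta}$ and $c>0$, and assume Condition \ref{Con:as}. Then each of (i)--(iii) in Theorem \ref{Thm:general} is equivalent to
\[
t^\delta(Y(t)-cW)\to0\qquad\Prob^i\text{-a.s.\ for all }i.
\]
Under Condition \ref{Con:spread}, all four statements are equivalent to \eqref{eq:explicit}.
\end{Cor}

We do not claim that Condition \ref{Con:as} is necessary for every characteristic. However, Section \ref{subsec:sharp} shows that its moment requirement is sharp and that its requirement on the variation cannot be omitted.

\begin{Exa}\label{Exa:BH}
Consider a Bellman--Harris process with lifetime law $G$ and offspring number $N$, and let $\phi=\1_{[0,\infty)}$. Here $X+L=X\vee\alpha^{-1}\log N$, so
\[
\rho(t)=\frac{\E[N(\log N-\alpha t)^+]}{\alpha\,\E[N]}+O(e^{-\alpha t}).
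\]
If $G$ is spread out, the rate $o(t^{-\delta})$ holds, in any of the three senses, if and only if $\E[N;\log N>t]=o(t^{-1-\delta})$. If instead $\E[N;\log N>t]\sim At^{-1-\delta}$, then
\[
t^\delta(Y(t)-cW)\to\frac{cA}{\beta\delta\alpha^{1+\delta}\E[N]}\,W\qquad\text{a.s.}
\]
Both assertions also hold when $G$ is the Cantor distribution, which is not spread out. In that case $X$ is bounded and strongly non-lattice, so $\E[Y(t)]$ converges exponentially fast by \cite{S65}.

If $G$ has support $\{1,\sqrt2\}$, the renewal measure of $X$ has atoms of size at least a constant times $t^{-1/2}$ at arbitrarily large times $t$. These are jumps of $\E[Y(t)]$, so the rate fails for $\delta\ge1/2$ even when $N$ is bounded.
\end{Exa}

Section \ref{sec:renewal} contains the renewal theory we need, and Section \ref{sec:mart} the probabilistic estimates. The theorems are proved in Section \ref{sec:proofs}, and two auxiliary lemmas in the appendix.

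Several ingredients are borrowed. Truncating martingale increments and studying the compensator is Asmussen's method \cite{A76}. Cutting the tree at the coming generation follows \cite{N81,IM}. Writing the error as a sum of centred contributions of individuals follows \cite{Ja18,IKM}. We combine these with two truncation levels, and with a generation-by-generation estimate that accommodates dependence on the progeny.

\section{The associated Markov random walk}\label{sec:renewal}

From now on, $C$ denotes a finite constant that may change from line to line. For every rate there is $\gamma>0$ such that
\begin{equation}\label{eq:doubling}
r(u)\le C\Big(\frac{1+t}{1+u}\Big)^{\gamma}r(t),\qquad 0\le u\le t.
\end{equation}
In particular, $r(t)\ge(1+t)^{-\gamma}/C$.

\subsection{Change of measure}

Let $F$ be the matrix of measures $F_{jk}:=\Q^j(M=k,\,X\in\cdot\,)$. Under $\Prob^i$, let $(M_n,S_n)_{n\ge0}$ be the Markov random walk with kernel $F$ started at $(i,0)$. Its driving chain has stationary law $\pi$, so $\Q(M=k)=\pi_k$. We use the many-to-one formula \cite[(3.1)]{IM}: the expectation of a function of $(M_k,S_k)_{k\le n}$ equals the expected $w(x)$-weighted sum, over $|x|=n$, of the same function of the types and birth times along the ancestral line of $x$.

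Put $U:=\sum_{n\ge0}F^{*n}$. By (A4), $\max_j\Q^j[e^{-X}]<1$, and $\Prob^i(S_n\le t)\le e^t(\max_j\Q^j[e^{-X}])^n$. Together with the Markov property this gives, for $\theta>0$ and every interval $I$,
\begin{equation}\label{eq:U}
\sum_{n\ge0}\Prob^i(S_n\le t)^\theta\le C_\theta(1+t),\qquad U_{jk}(I)\le C(1+|I|).
\end{equation}

We have $\Q^j\le C\Q$ and
\begin{equation}\label{eq:tail}
t\,\Q(X+L>t)\le\Q[X+L;\,X+L>t]\le2\rho(t/2).
\end{equation}
Thus $\rho=O(r)$ implies $\Q(X+L>t)\le Cr(t)/t$ for all $t>0$. In that case $\rho(t)$, $\kappa(t)$ and $\lambda(t)$ change by $o(r(t))$ when $t$ is changed by $o(t)$.

\subsection{Renewal estimates}

For a characteristic $\chi$, write $Y^\chi(t):=\sum_xw(x)[\chi]_x(t-S(x))$. The letter $f$ always denotes a vector of Borel functions with $0\le f_j\le g_j$, identified with the characteristic $f_{\tau(\varnothing)}$. In all our theorems the $g_j$ are bounded and integrable. Put
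\[
\bar f:=\sum_j\pi_jf_j,\qquad c^f:=\frac1\beta\int\bar f,\qquad m^f_j:=\E^j[Y^f]=\sum_kU_{jk}*f_k,\qquad d^f_j:=m^f_j-c^f.
\]
Then $m_j^g=\E^j[Y]$, $d^f_j=-c^f$ on $(-\infty,0)$, and $\int_t^\infty\bar f\le\ell(t)$. With $\nu(H):=\inf\{n:S_n>H\}$, the Markov property gives, for $t\in\R$ and $H\ge0$,
\begin{align}
d^f_j(t)&=f_j(t)+\Q^j[d^f_M(t-X)],\label{eq:renewal}\\
d^f_j(t)&=\E^j\Big[\sum_{n<\nu(H)}f_{M_n}(t-S_n)+d^f_{M_{\nu(H)}}(t-S_{\nu(H)})\Big].\label{eq:passage}
\end{align}

\begin{Lemma}\label{Lem:average}
Let $\rho=O(r)$, and let $\Delta$ be a decreasing function with $|d^f_j|\le\Delta$ on $[0,\infty)$ for all $j$. Then, for $0<h\le t/2$,
\[
\bigg|\int_0^h\Q[d^f_M(t-u);\,X>u]\,\dd u-c^f\kappa(t)+\int_t^\infty\bar f\,\bigg|\le\rho(h)\Delta(t/2)+\frac{Cr(t)}t\int_0^t\Delta .
\]
\end{Lemma}

\begin{proof}
Multiply $m^f_j=f_j+\Q^j[m^f_M(\cdot-X)]$ by $\pi_j$, sum over $j$, and integrate over $(-\infty,t]$. Since $M$ has law $\pi$ under $\Q$, we get $\Q[\int_{t-X}^tm^f_M]=\int_0^t\bar f$. Subtracting $c^f\beta=\int_0^\infty\bar f$ and using $d^f=-c^f$ on the negative half-line yields
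\[
\int_0^t\Q[d^f_M(t-u);\,X>u]\,\dd u=c^f\kappa(t)-\int_t^\infty\bar f .
\]
The range $h<u\le t/2$ contributes at most $\kappa(h)\Delta(t/2)$ in absolute value. The range $u>t/2$ contributes at most $\Q(X>t/2)\int_0^t\Delta$.
\end{proof}

Expansions like (b) below are classical for a single function $f$ and regular tails; see for instance \cite{Fr}. We need uniformity in $f$ and no regularity of the tails.

\begin{Lemma}\label{Lem:spread}
Assume Conditions \ref{Con:spread} and \ref{Con:g} and $\rho+\ell=O(r)$. Then, uniformly in $f$ and $j$,
\begin{itemize}
\item[(a)] $m^f_j(t)\le C\int\bar f+o(r(t))$;
\item[(b)] $\beta d^f_j(t)=c^f\kappa(t)-\int_t^\infty\bar f+o(r(t))$, and $|d^f_j(t)|\le Cr(t)$ for all $t\ge0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We use Stone's decomposition \cite{S66}. By Condition \ref{Con:spread} and (A4), there is $n_0$ such that $F^{*n_0}=F'+F''$, where the entries of $F'$ have bounded, compactly supported densities and each row of $F''$ has mass at most $b$, for some $b\in(0,1)$. Splitting at the first factor $F'$ gives $U=U'+U''$, where
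\[
U'':=\sum_{l<n_0}\sum_{k\ge0}F^{*l}*(F'')^{*k},\qquad U':=U''*F'*\sum_{k\ge0}F^{*n_0k}.
\]
The entries of $U''$ are finite measures, and those of $U'$ have bounded densities by \eqref{eq:U}. If a sum of $k+1$ terms exceeds $t$, then one of them exceeds $t/(k+1)$. By \eqref{eq:doubling} and \eqref{eq:tail}, every entry of $U''$ therefore gives $(t,\infty)$ mass at most
\[
C\sum_{k\ge0}(k+1)b^{k-1}\max_j\Prob^j\Big(S_{n_0}>\frac t{k+1}\Big)\le\frac{Cr(t)}t .
\]
Hence $m^f_j(t)\le C\int\bar f+C\max_k\sup_{u\ge t/2}g_k(u)+Cr(t)/t$, which proves (a). The decomposition also shows that $m^g_j$ is bounded. So
\[
\Delta(t):=\sup_{f,\,j}\ \sup_{u\ge t}|d^f_j(u)|
\]
is bounded.

(b) The process $H\mapsto(M_{\nu(H)},S_{\nu(H)}-H)$ regenerates at the times $S_n$ with $M_n=1$. Its cycle length has finite mean and is spread out. A regenerative process with these two properties converges in total variation, to a limit independent of the initial condition \cite[Corollary VII.1.4]{A03}.

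Fix $h,\eps>0$. We can thus choose $H>h$ such that the laws of $(M_{\nu(H-u)},S_{\nu(H-u)}-(H-u))$ under $\Prob^k$, for $0\le u\le h$ and all $k$, differ pairwise by at most $\eps$ in total variation norm. Apply \eqref{eq:passage} to $d^f_k(t-u)$ with level $H-u$. The sum over $n<\nu(H-u)$ contributes $o(r(t))$ by Condition \ref{Con:g}. The remaining term is the integral of $(l,y)\mapsto d^f_l(t-H-y)$ with respect to one of these laws. Each law gives $\{y>t/4\}$ mass at most $C(1+H)\Q(X>t/4)=o(r(t))$. Consequently,
\[
|d^f_k(t-u)-d^f_j(t)|\le\eps\Delta(t/2)+o(r(t))
\]
uniformly in $f$, $j$, $k$ and $u\in[0,h]$.

Take $h$ with $\rho(h)\le\eps$. Since $\int_0^h\Q(X>u)\,\dd u=\beta-\kappa(h)$, Lemma \ref{Lem:average} gives
\begin{equation}\label{eq:boot}
\Big|\beta d^f_j(t)-c^f\kappa(t)+\int_t^\infty\bar f\Big|\le(\beta+2)\eps\Delta(t/2)+\frac{Cr(t)}t\int_0^t\Delta+o(r(t)).
\end{equation}
As $\kappa+\ell=O(r)$ and $\Delta$ is bounded, it follows that $\Delta(t)\le(1+2/\beta)\eps\Delta(t/2)+Cr(t)$ for large $t$. For small $\eps$, this implies
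\[
\frac{\Delta(t)}{r(t)}\le\frac12\,\frac{\Delta(t/2)}{r(t/2)}+C
\]
for large $t$. Hence $\Delta=O(r)$. Insert this in \eqref{eq:boot} and let $\eps\downarrow0$.
\end{proof}

\section{Martingale estimates}\label{sec:mart}

We fix the type $i$ of the ancestor and write $\Prob,\E$ for $\Prob^i,\E^i$.

\subsection{Basic convergence results}

Let $\J(s)$ be the set of individuals born after time $s$ to mothers born by time $s$, and let $V(s):=\sum_{x\in\J(s)}w(x)$. For a random variable $\Psi\ge0$ and $n\ge0$, put
\[
N^\Psi_n:=\sum_{n-1<S(x)\le n}w(x)[\Psi]_x ,
\]
and write $N_n$ when $\Psi=1$.

\begin{Prop}\label{Prop:known}
\begin{itemize}
\item[(a)] $V(s)\to W$ a.s.\ and in $\mathcal L^1$ as $s\to\infty$.
\item[(b)] If $\Psi$ is integrable under each $\Prob^j$, then $N_n^\Psi\to\beta^{-1}W\sum_j\pi_j\E^j[\Psi]$ in $\mathcal L^1$. If $\rho(t)=O(t^{-\eps})$ for some $\eps>0$, the convergence also holds a.s.
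\end{itemize}
\end{Prop}

\begin{proof}[Source]
Under (A5), $V(s)$ is the conditional expectation of $W$ given the lives of the individuals born by time $s$, which gives (a); see \cite{N81,J89}. Part (b) is Nerman's weak and strong law, in the form of \cite[Theorems 2.1 and 2.4]{IM}, for the characteristic $v_{\tau(\varnothing)}e^{\alpha u}\Psi\1_{[0,1)}(u)$. The strong law requires $\Q[X\log^{2}(1+X)]<\infty$, which follows from $\rho(t)=O(t^{-\eps})$.
\end{proof}

In what follows, $T\ge16$ is a parameter, $t$ ranges over $[T,2T]$, and $s:=\sqrt T$. Constants do not depend on $T$. A random function $R=R_T$ on $[T,2T]$ is called
\begin{itemize}
\item \emph{negligible} if $\E|R_T(T)|=o(r(T))$ as $T\to\infty$;
\item \emph{strongly negligible} if $\sup_t|R_T(t)|=o(r(T))$ a.s.\ as $T\to\infty$ along the powers of $2$.
\end{itemize}
Both properties hold if $\E\sup_t|R_T(t)|=O(T^{-\eps}r(T))$ for some $\eps>0$.

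\subsection{Truncated characteristics}

\begin{Lemma}\label{Lem:char}
For each $T$, let $\tilde\psi\le\psi$ be a characteristic such that $u+\alpha^{-1}\log^+\tilde\psi(u)\le T-T^{3/4}$ whenever $\tilde\psi(u)>0$. Put $f_j:=\E^j[\tilde\psi]$. Then $Y^{\tilde\psi}-Y^f$ is negligible. It is strongly negligible if $\tilde\psi$ is c\`adl\`ag with $\E^j\|\tilde\psi\|_\R\le C$ for all $j$.
\end{Lemma}

\begin{proof}
For $t\ge T$ we have
\[
\chi_x(t):=w(x)[\tilde\psi]_x(t-S(x))\le\eps_T:=Ce^{-\alpha T^{3/4}}.
\]
Given $\F_n$, the processes $\chi_x$ with $|x|=n$ are independent, with means $w(x)f_{\tau(x)}(\cdot-S(x))$. The contribution of generation $n$ to $Y^{\tilde\psi}(T)-Y^f(T)$ therefore has second moment at most $C\eps_T\Prob(S_n\le T)$. By \eqref{eq:U}, $\E|Y^{\tilde\psi}(T)-Y^f(T)|\le CT\eps_T^{1/2}$.

For the second claim, apply Lemma \ref{Lem:max} to generation $n$, conditionally on $\F_n$. The quantity $A$ of that lemma has expectation at most $C\Prob(S_n\le2T)$. Jensen's inequality and \eqref{eq:U} give
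\[
\E\sup_t|Y^{\tilde\psi}(t)-Y^f(t)|\le CT\eps_T^{1/(4q)} .
\]
Both bounds decay faster than any power of $T$.
\end{proof}

\subsection{The contribution of the reproduction}

For $a\ge2s$, let $O_a$ be the total weight of the $x\in\J(s)$ with $S(x)>a$. By \eqref{eq:U},
\begin{equation}\label{eq:O}
\E[O_a]\le Cs\,\Q(X>a/2).
\end{equation}
In particular, $\E[O_{T^{3/4}}]\le CT^{-1/4}$. Put $\J^*:=\{x\in\J(s):S(x)\le T^{3/4}\}$. Then
\begin{equation}\label{eq:Jstar}
\sum_{x\in\J^*}w(x)\to W\quad\text{in $\mathcal L^1$, and a.s.\ along the powers of }2.
\end{equation}

\begin{Prop}\label{Prop:key}
Let $\rho=O(r)$. For each $T$, let $f$ vanish on $(T-T^{3/4},\infty)$ and satisfy $|d^f_j(u)|\le Cr(u)$ for $0\le u\le2T$ and all $j$. Put
\[
D(t):=\sum_{x\in\J^*}w(x)\,d^f_{\tau(x)}(t-S(x)).
\]
Then $\E[D(T)]=d^f_i(T)+o(r(T))$, and
\begin{equation}\label{eq:key}
Y^f(t)-c^fW=D(t)+\frac{c^f}\beta\lambda(t)W+B(t)+R(t),\qquad T\le t\le2T.
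\end{equation}
Here $R$ is negligible, a.s.\ $B\equiv0$ for all large $T$, and $\E|B(T)|\le C\rho(T/4)+o(r(T))$. If $r(t)=O(t^{-\eps})$ and the $f_j$ are c\`adl\`ag with $\|f_j\|_\R\le C$, then $R$ is also strongly negligible.
\end{Prop}

\begin{proof}
Write $d=d^f$. The assumption on $d$ gives, for $t\in[T,2T]$ and $u\ge0$,
\begin{equation}\label{eq:dbound}
|d_j(t-u)|\le C\big(r(T)+\1_{\{u>T/2\}}\big).
\end{equation}

\emph{Step 1: decomposition.} Let $D_a(t):=\sum_{x\in\J(a)}w(x)d_{\tau(x)}(t-S(x))$. By \eqref{eq:dbound},
\[
\sup_t|D_s(t)-D(t)|\le C\big(r(T)O_{T^{3/4}}+O_{T/2}\big).
\]
By \eqref{eq:O} and \eqref{eq:tail}, the right-hand side has mean $O(T^{-1/4}r(T))$. So $D_s-D$ is negligible in both senses. Since $f$ vanishes on $[T-s,\infty)$, \eqref{eq:passage} gives $\E[D_s(T)]=d_i(T)$. This proves the first claim.

For an individual $x$, let
\[
\xi_x(t):=\sum_{y\text{ child of }x}w(y)\,d_{\tau(y)}(t-S(y)).
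\]
By \eqref{eq:renewal}, $\E[\xi_x(t)\,|\,\F_{|x|}]=w(x)(d_{\tau(x)}-f_{\tau(x)})(t-S(x))$. For $a>s$, the set $\J(a)$ arises from $\J(s)$ by successively replacing each of the finitely many individuals born in $(s,a]$ by its children. Thus
\[
D_a(t)-D_s(t)=\sum_{s<S(x)\le a}\big(\xi_x(t)-w(x)d_{\tau(x)}(t-S(x))\big).
\]
For $a\ge2T$ we have $D_a(t)=-c^fV(a)$. Individuals born by time $s$ do not contribute to $Y^f(t)$. Letting $a\to\infty$, we obtain
\begin{equation}\label{eq:decomp}
Y^f(t)-c^fW=D_s(t)+\lim_{a\to\infty}\sum_{s<S(x)\le a}\big(\xi_x(t)-\E[\xi_x(t)\,|\,\F_{|x|}]\big).
\end{equation}

Put $L_x:=\alpha^{-1}\log^+[W_1]_x$. Call $x$ \emph{small} if $L_x\le S(x)-\sqrt{S(x)}$, \emph{large} if $L_x>S(x)$, and \emph{medium} otherwise. We split $\xi_x$ by the indicators of these three events and centre each part separately, given $\F_{|x|}$.

\emph{Step 2: small individuals.} For small $x$,
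\[
|\xi_x(t)|\le Cw(x)[W_1]_x\le Ce^{-\alpha\sqrt{S(x)}}.
\]
The centred terms are orthogonal. For fixed $t$, their sum over $S(x)>s$, or over $S(x)>2T$, thus has second moment at most $C\sum_{n\ge s-1}e^{-\alpha\sqrt n}$. This decays faster than any power of $T$, so the sum is negligible.

The terms with $S(x)>2T$ do not depend on $t$, so their sum is also strongly negligible. Under the additional assumptions, \eqref{eq:U} gives $\|d_j\|_{(-\infty,2T]}\le CT$, and so $\|\xi_x\|_{[T,2T]}\le CTw(x)[W_1]_x$. We apply Lemma \ref{Lem:max} generation by generation, as in Lemma \ref{Lem:char}. It shows that the supremum over $t$ of the modulus of the sum over $s<S(x)\le2T$ has mean at most $CT^2e^{-\alpha\sqrt s/(4q)}$. Hence that sum is strongly negligible too.

\emph{Step 3: medium individuals.} By \eqref{eq:dbound} and the many-to-one formula, the expected sum of $\sup_t|\xi_x(t)|$ over the medium $x$ with $S(x)>s$ is at most
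\begin{equation}\label{eq:medium}
C\sum_k\Q\bigg[\int_{(s,\infty)}\big(r(T)+\1_{\{u+X>T/2\}}\big)\1_{\{u-\sqrt u<L\le u\}}\,U_{ik}(\dd u)\bigg].
\end{equation}
As $s\ge4$, the last indicator forces $s<u<2L$ and $L\le u\le L+\sqrt{2L}$. By \eqref{eq:U} and \eqref{eq:tail}, \eqref{eq:medium} is at most
\[
Cr(T)\,\Q[\sqrt L;\,L>s/2]+C\,\Q[\sqrt L;\,X+L>T/4]=O(T^{-1/4}r(T)).
\]
The same bound holds for the conditional means. So the medium part is negligible in both senses.

\emph{Step 4: large individuals.} Let $B(t)$ be the uncentred sum of $\xi_x(t)$ over the large $x$ with $S(x)>s$. The expected number of large individuals in the whole tree is at most
\[
C\sum_j\sum_{n\ge0}e^{\alpha n}\Prob^j(W_1>e^{\alpha n})<\infty,
\]
because $\E^j[W_1]=1$. Hence a.s.\ $B\equiv0$ for large $T$. Using \eqref{eq:medium} with $\1_{\{u<L\}}$ as the last indicator, we get
\[
\E|B(T)|\le Cr(T)\Q[L;\,L>s]+C\Q[L;\,X+L>T/2]\le o(r(T))+C\rho(T/4).
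\]

\emph{Step 5: the compensator of the large individuals.} What remains of \eqref{eq:decomp} is
\[
-\sum_{S(x)>s}w(x)\,\Q^{\tau(x)}[d_M(t-S(x)-X);\,L>S(x)]=c^f\Lambda(t)+\Lambda'(t).
\]
Here and below, $\Q$ and $\Q^j$ integrate over $(M,X,L)$ only. The first term collects the negative arguments of $d$. With $I:=(s\vee(t-X),L)$,
\[
\Lambda(t)=\sum_j\Q^j\bigg[\sum_{\tau(x)=j,\ S(x)\in I}w(x)\bigg],\qquad
|\Lambda'(t)|\le C\,\Q\bigg[\sum_{\substack{s<S(x)<L\\S(x)\le t-X}}w(x)\,r(t-X-S(x))\bigg].
\]

On $\{X+L\le T/2\}$, the argument of $r$ in the bound for $\Lambda'$ is at least $T/2$. Grouping the individuals by unit intervals of birth time gives
\[
\sup_t|\Lambda'(t)|\le C\sup_nN_n\,\Big(r(T)\,\Q[L;\,L>s]+\Q(X+L>T/2)\sum_{n\le2T}r(n)\Big).
\]
The same bound holds for $\E|\Lambda'(T)|$, with $\sup_n\E[N_n]$ in place of $\sup_nN_n$. The bracket is $o(r(T))$, by \eqref{eq:tail} and because $r(n)\to0$. So $\Lambda'$ is negligible. By Proposition \ref{Prop:known}(b), it is strongly negligible if $r(t)=O(t^{-\eps})$.

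For $\Lambda$, put
\[
e_n:=\sum_j\bigg|\sum_{\tau(x)=j,\ n-1<S(x)\le n}w(x)-\frac{\pi_jW}\beta\bigg| .
\]
The interval $I$ is empty unless $X+L>T$. It is covered by the cells $(n-1,n]$ with $s<n\le L+1$, and at most two of these meet it only in part. Therefore
\[
\Big|\Lambda(t)-\frac W\beta\,\Q[|I|]\Big|\le C\,\Q\Big[W+\sum_{s<n\le L+1}e_n;\ X+L>T\Big].
\]
By Proposition \ref{Prop:known}(b), $e_n\to0$ in $\mathcal L^1$, and a.s.\ if $r(t)=O(t^{-\eps})$. By \eqref{eq:tail}, the right-hand side is then $o(r(T))$ in the same sense. Finally,
\[
0\le\lambda(t)-\Q[|I|]\le s\,\Q(X>t-s)=O(T^{-1/2}r(T)).
\]
Collecting the terms gives \eqref{eq:key}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The spread-out case}\label{subsec:proof main}

\begin{proof}[Proof of Theorem \ref{Thm:expansion}]
Let $a:=T-T^{3/4}$, $\tilde\psi:=\psi\1_{\{\Theta\le a\}}$ and $f_j:=\E^j[\tilde\psi]$. Then $c^f=c-\ell(a)/\beta$. By Lemma \ref{Lem:spread}(b), Proposition \ref{Prop:key} applies. Since $f$ vanishes beyond $a$, the same lemma gives
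\[
\beta d^f_j(T-u)=c\kappa(T)+o(r(T))\qquad\text{uniformly in }0\le u\le T^{3/4}.
\]
By \eqref{eq:Jstar}, $D(T)=c\kappa(T)W/\beta$ up to a negligible term. Lemma \ref{Lem:char} and Proposition \ref{Prop:key} now yield
\begin{equation}\label{eq:master}
Y(T)-cW=\frac{c\rho(T)-\ell(a)}\beta\,W+Y'+Y''+B(T)+R(T).
\end{equation}
Here $R$ is negligible, and $Y'$ and $Y''$ are the values at $T$ of $Y^\chi$ for $\chi=\psi\1_{\{a<\Theta\le T\}}$ and $\chi=\psi\1_{\{\Theta>T\}}$, respectively. By Lemma \ref{Lem:spread}(a),
\begin{equation}\label{eq:Yprime}
\E[Y']\le C(\ell(a)-\ell(T))+o(r(T)),\qquad\E[Y'']\le C\ell(T)+o(r(T)).
\end{equation}
If $x$ contributes to $Y''$, then $[\psi]_x(T-S(x))>e^{\alpha S(x)}$, so its contribution exceeds $\min_jv_j/\max_jv_j$. Hence $\Prob(Y''\ne0)\le C\E[Y'']\to0$. Since $\Prob(B(T)\ne0)\to0$ as well, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
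If (b) and (c) hold, then every term on the right of \eqref{eq:master} is $o(r(T))$ in $\mathcal L^1$, by \eqref{eq:Yprime} and Proposition \ref{Prop:key}.

For the other two implications, note that Condition \ref{Con:g} and each of (a), (b), (c) remain true when $r$ is replaced by a larger rate. By Lemma \ref{Lem:majorant} applied to $z=\rho+\ell$, we may thus assume that $\rho+\ell=O(r)$.

If (a) and (c) hold, Theorem \ref{Thm:expansion} gives $c\rho(t)W/r(t)\to0$ in probability. Since $c>0$ and $\Prob(W>0)>0$, (b) follows.

Suppose that (a) and (b) hold. For large $t$, the interval $[t/2,t]$ contains $\lfloor t^{1/4}/2\rfloor$ consecutive intervals of length $t^{3/4}$. On one of them, $\ell$ drops by at most $Ct^{-1/4}\ell(t/2)$. Its right endpoint $t'\in[t/2,t]$ satisfies
\[
\ell(t'-t'^{\,3/4})-\ell(t')=o(r(t')).
\]
Theorem \ref{Thm:expansion}, applied along the points $t'$, gives $\ell(t')=o(r(t'))$. Hence $\ell(t)\le\ell(t')=o(r(t))$.
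\end{proof}

\begin{proof}[Verification of Remark \ref{Rem:IM}]
Clearly $\Q[(X+L)^{1+\delta}]<\infty$ implies (b). By \eqref{eq:IM},
\[
\sup_{t'\ge0}\E[Y(t');\,Y(t')\ge y]=O((\log y)^{-2\delta})\qquad\text{as }y\to\infty.
\]
If $S(x)\le t$ and $[\psi]_x(u)>e^{3\alpha t}$, then $Y(S(x)+u)\ge w(x)[\psi]_x(u)\ge e^{2\alpha t}/C$. Therefore
\begin{align*}
\sum_jU_{ij}([0,t])\int_0^t\E^j[\psi(u);\,\psi(u)>e^{3\alpha t}]\,\dd u
&\le\int_0^{2t}\E[Y(t');\,Y(t')\ge e^{2\alpha t}/C]\,\dd t'\\
&=O(t^{1-2\delta}).
\end{align*}
We have $U_{ij}([0,t])\sim\pi_jt/\beta$, and $\Theta(u)>4t$ forces $u>t$ or $\psi(u)>e^{3\alpha t}$. Thus
\[
\ell(4t)\le\int_t^\infty\bar g+O(t^{-2\delta})=o(t^{-\delta}).\qedhere
\]
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{Thm:general}]
By \eqref{eq:U} and the Markov renewal theorem, the function $\Delta(t):=\max_j\sup_{u\ge t}|d^g_j(u)|$ is bounded and tends to $0$. Statement (iii) says that $\rho+\Delta=o(r)$.

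Suppose for the moment that $\rho+\Delta=O(r)$. Take $\tilde\psi:=\psi\1_{\{\Theta\le T/2\}}$ and $f_j:=\E^j[\tilde\psi]$. By \eqref{eq:U},
\begin{equation}\label{eq:uniform}
\max_j\sup_{u\in\R}\big(m^g_j(u)-m^f_j(u)\big)+(c-c^f)\le C\ell^*(T/2)=o(r(T)).
\end{equation}
So $Y-Y^{\tilde\psi}$ is negligible, $d^f=d^g+o(r(T))$ uniformly, and Proposition \ref{Prop:key} applies. Together with Lemma \ref{Lem:char}, it gives
\begin{equation}\label{eq:master2}
Y(T)-cW=D(T)+\frac c\beta\lambda(T)W+B(T)+R(T),
\end{equation}
where $R$ is negligible and $|D(T)|\le(\Delta(T/2)+o(r(T)))V(s)$. This proves that (iii) implies (ii). Trivially, (ii) implies (i).

Assume (i). By Lemma \ref{Lem:majorant} applied to $z=\rho+\Delta$, we may suppose that $\rho+\Delta=O(r)$. By \eqref{eq:master2},
\[
\frac{D(T)+c\lambda(T)W/\beta}{r(T)}\to0\quad\text{in probability}.
\]
These variables are bounded in modulus by $C(V(s)+W)$, so they are uniformly integrable. Taking expectations, and recalling that $i$ is arbitrary, we obtain
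\begin{equation}\label{eq:dlambda}
d^g_i(T)=-\frac c\beta\lambda(T)+o(r(T))\qquad\text{for all }i.
\end{equation}
Insert this in Lemma \ref{Lem:average}, with $f=g$ and $h$ fixed. Since $\int_t^\infty\bar g\le\ell^*(t)=o(r(t))$, the result is
\[
\Big(1-\frac{\kappa(h)}\beta\Big)c\lambda(t)+c\kappa(t)\le C\rho(h)r(t)+o(r(t)),
\]
with $C$ independent of $h$. Letting $h\to\infty$ shows that $\rho=\lambda+\kappa=o(r)$. Then \eqref{eq:dlambda} gives $\Delta=o(r)$.
\end{proof}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorem \ref{Thm:as}]
We first draw some consequences from Condition \ref{Con:as} alone. If $\Theta(u)>a$, then $u>a/2$ or $\psi(u)>e^{\alpha a/2}$. In the second case, $\Psi>e^{\alpha a/2}/(\zeta(0)r(0))$. Hence, for every $K$ and all sufficiently large $a$,
\begin{equation}\label{eq:envelope}
\psi(u)\1_{\{\Theta(u)>a\}}\le r(a)\,\zeta(u)\,\Psi\,\big(\1_{\{u>a/2\}}+\1_{\{\Psi>K\}}\big),\qquad u\ge0.
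\end{equation}
This gives $\ell\le\ell^*=o(r)$. Moreover, $g_j$ is c\`adl\`ag with $g_j\le C\zeta r$. Thus Conditions \ref{Con:g} and \ref{Con:dRi} hold. Under Condition \ref{Con:spread} and $\rho=O(r)$, relation \eqref{eq:mean} is now Lemma \ref{Lem:spread}(b) for $f=g$.

Let $\tilde\psi:=(\psi\wedge e^{\alpha T/4})\1_{[0,T/4)}$ and $f_j:=\E^j[\tilde\psi]$. Then
\[
\|\tilde\psi\|_\R\le2\|\psi\|_\R,\qquad\|f_j\|_\R\le C,\qquad0\le\psi-\tilde\psi\le\psi\1_{\{\Theta>T/5\}}.
\]
As in \eqref{eq:uniform}, we have $c^f=c+o(r(T))$, and $d^f=d^g+o(r(T))$ uniformly. By \eqref{eq:mean}, Proposition \ref{Prop:key} applies, and $\beta d^f_j(t-u)=c\kappa(t)+o(r(T))$ uniformly in $t\in[T,2T]$ and $u\in[0,T^{3/4}]$. By \eqref{eq:Jstar}, Lemma \ref{Lem:char} and Proposition \ref{Prop:key}, the function
\[
t\mapsto Y^{\tilde\psi}(t)-cW-\frac c\beta\rho(t)W
\]
is strongly negligible.

It remains to treat $Y-Y^{\tilde\psi}\ge0$. By \eqref{eq:envelope}, for large $T$ and all $t\in[T,2T]$,
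\[
\frac{Y(t)-Y^{\tilde\psi}(t)}{r(T)}\le C\sup_nN^\Psi_n\sum_{n\ge T/10-2}\zeta(n)+C\sum_{0\le n\le t+1}\zeta((t-n)^+)\,N_n^{\Psi\1_{\{\Psi>K\}}}.
\]
By Proposition \ref{Prop:known}(b), the first term tends to $0$ a.s. The upper limit of the second, as $t\to\infty$, is a.s.\ at most $CW\max_j\E^j[\Psi;\,\Psi>K]$. Letting $K\to\infty$ shows that $Y-Y^{\tilde\psi}$ is strongly negligible. Since $r(T)\le Cr(t)$ on $[T,2T]$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:as}]
We have just seen that Condition \ref{Con:dRi} holds, so (i)--(iii) are equivalent. Since $\kappa\le\rho$, statement (iii) implies \eqref{eq:mean}, and Theorem \ref{Thm:as} gives the a.s.\ rate. The a.s.\ rate implies (i). Under Condition \ref{Con:spread}, $\rho=o(r)$ implies \eqref{eq:mean} and hence (iii).
\end{proof}

\subsection{Sharpness of Condition \ref{Con:as}}\label{subsec:sharp}

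Let $p=1$ and $r(t)=(1+t)^{-\delta}$, and assume Condition \ref{Con:spread} and \eqref{eq:explicit}.

\begin{Exa}
Let $\phi=\xi\1_{[0,\infty)}$, where $\xi\ge0$ is a mark of the individual, independent of its reproduction, with $0<\E[\xi]<\infty$. Then $\Theta(u)=u\vee\alpha^{-1}\log\xi$. By Theorem \ref{Thm:main}, the rate $o(t^{-\delta})$ holds in probability if and only if $\E[\xi;\log\xi>t]=o(t^{-\delta})$.

Condition \ref{Con:as} amounts to the stronger requirement $\E[\xi(\log^+\xi)^\delta]<\infty$, and this is necessary for the a.s.\ rate. Indeed, if it fails, then $\sum_ne^{\alpha n}\Prob(\xi>e^{\alpha n}n^{-\delta})=\infty$. On $\{W>0\}$, the number of births in $(n-1,n]$ is of order $e^{\alpha n}$, by Proposition \ref{Prop:known}(b). The Borel--Cantelli lemma, applied given the birth times, shows that on this event $Y$ has a jump of size at least $n^{-\delta}$ in $(n-1,n]$ for infinitely many $n$.
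\end{Exa}

\begin{Exa}
We construct a bounded c\`adl\`ag characteristic with compact support for which the rate holds in probability but not a.s. Give each individual, independently of its reproduction, an integer $K$ with $\Prob(K\ge l)=1/l$ for $l\in\N$, and independent fair coins $\eta_0,\eta_1,\ldots\in\{0,1\}$. Let
\[
\psi(u):=\eta_{\lfloor k_Ku\rfloor}\1_{[0,1)}(u),
\]
where the integers $k_1<k_2<\cdots$ are chosen recursively as follows.

Given $k_1,\ldots,k_{l-1}$, take an interval $I_l=(2^l,2^l+\theta_l]$ so short that, with probability at least $1-1/l$, nobody is born or reaches age $1$ during $I_l$, and no individual with $K<l$ changes its score during $I_l$. Consider the finitely many individuals born in $(2^l-1,2^l]$ with $K\ge l$. At times spaced $1/k_l$ apart they use fresh coins. So we can take $k_l$ so large that, with probability at least $1-2/l$, the above event occurs and, in addition, these individuals all score $0$ at some time in $I_l$ and all score $1$ at another.

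On this event, the oscillation of $Y$ over $I_l$ is at least the total weight of these individuals. By Chebyshev's inequality and Proposition \ref{Prop:known}(b), $l$ times this weight tends to $W/\beta$ in probability. This excludes every polynomial a.s.\ rate. The rate $o(t^{-\delta})$ does hold in probability, because $\ell(t)=0$ for $t\ge1$.
\end{Exa}

\appendix
\section{Auxiliary results}

The first lemma is a quantitative form of the Glivenko--Cantelli argument.

\begin{Lemma}\label{Lem:max}
Let $\chi_1,\chi_2,\ldots$ be independent c\`adl\`ag processes on $I=[a,b]$ with $|\chi_k|\le\eps$, and suppose that $A:=\sum_k\E[\sup_I|\chi_k|+\|\chi_k\|_I]<\infty$. Then
\[
\E\sup_{t\in I}\Big|\sum_k\big(\chi_k(t)-\E[\chi_k(t)]\big)\Big|\le C\eps^{1/(4q)}A^{1-1/(4q)},
\]
where $C$ is an absolute constant.
\end{Lemma}

\begin{proof}
The left-hand side is at most $2A$, so we may assume that $A\ge\eps$. Put
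\[
H_k(t):=\|\chi_k\|_{[a,t]}^q\big/\|\chi_k\|_I^{q-1},\qquad H:=\sum_k\E[H_k],
\]
with $H_k:=0$ if $\chi_k$ is constant. Then $H$ is increasing and $H\le A$. The $q$th power of $\|\chi_k\|_J$ is superadditive in the interval $J$. So the oscillation of $\chi_k$ on $[t,t']$ is at most $\|\chi_k\|_I^{1-1/q}(H_k(t')-H_k(t))^{1/q}$.

For $N\in\N$, partition $I$ into the intervals $I_l:=\{lA/N\le H<(l+1)A/N\}$, $0\le l\le N$, discarding empty ones. Let $o_{k,l}$ be the oscillation of $\chi_k$ on $I_l$. H\"older's inequality on compact subintervals of $I_l$, followed by monotone convergence, gives $\sum_k\E[o_{k,l}]\le AN^{-1/q}$.

Pick $t_l\in I_l$. On $I_l$, the modulus of the centred sum is at most
\[
\Big|\sum_k\big(\chi_k(t_l)-\E[\chi_k(t_l)]\big)\Big|+\Big|\sum_k\big(o_{k,l}-\E[o_{k,l}]\big)\Big|+2AN^{-1/q}.
\]
Both centred sums here have variance at most $2\eps A$. The expectation of the maximum over $l$ is therefore at most $C(N\eps A)^{1/2}+2AN^{-1/q}$. Take $N=\lceil(A/\eps)^{1/2}\rceil$.
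\end{proof}

\begin{Lemma}\label{Lem:majorant}
Let $r$ be a rate, and let $z:[0,\infty)\to[0,\infty)$ decrease to $0$. There is a rate $\tilde r\ge r\vee z$ such that $z=o(\tilde r)$ implies $z=o(r)$.
\end{Lemma}

\begin{proof}
With $\gamma$ as in \eqref{eq:doubling}, put
\[
z^*(t):=\sup_{0\le u\le t}\Big(\frac{1+u}{1+t}\Big)^{\gamma+1}z(u),\qquad\tilde r:=r+z^*.
\]
Then $z^*\ge z$, the function $z^*$ decreases to $0$, and $(1+t)^{\gamma+1}z^*(t)$ increases. So $\tilde r$ is a rate, and $(1+u)^{\gamma+1}\tilde r(u)\le C(1+t)^{\gamma+1}\tilde r(t)$ for $u\le t$.

Suppose that $z=o(\tilde r)$, and choose $u_0$ with $z\le\eps\tilde r$ on $[u_0,\infty)$. Splitting the supremum at $u_0$ gives
\[
z^*(t)\le C\eps\tilde r(t)+O(t^{-\gamma-1})=C\eps\tilde r(t)+o(r(t)).
\]
Hence $z^*=o(r+z^*)$, and so $z\le z^*=o(r)$.
\end{proof}

\end{document}
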